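\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\Uz}{\mathcal U_\zeta(\widehat{\mathfrak g})}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Frobenius currents and quantum affine vertex algebras]{Frobenius currents and quantum affine vertex algebras at roots of unity}
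\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie algebra, let $\zeta$ be a root of unity of any order $\wp$, and let $\Uz$ be Lusztig's divided power quantum affine algebra. For every level we construct a $\Z_\wp$-module quantum vertex algebra whose category of all equivariant $\phi$-coordinated quasi-modules is isomorphic to the category of smooth modules of that level over the even part of $\Uz$. For odd $\wp$ these are the smooth $\Uz$-modules of type one. For every $\wp$, the smooth weighted $\Uz$-modules form an explicit full subcategory. This corrects and extends a theorem of Kong. Besides the currents used by Kong, our vertex algebra contains Frobenius currents, which carry the divided powers. We show that without them the functor need not be full, whatever the integer level.
\end{abstract}

\keywords{Quantum vertex algebra, divided powers, root of unity, $\phi$-coordinated quasi-module}
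\subjclass[2020]{17B69, 17B37}
\maketitle

\section{Introduction}

Smooth modules of a fixed level over an affine Lie algebra are the same as modules over an affine vertex algebra. Frenkel and Jing \cite{FJ} asked for a quantum analogue of this theory. Etingof and Kazhdan \cite{EK} introduced quantum vertex operator algebras as formal deformations. Li \cite{L1,L2} developed quantum vertex algebras over $\C$ and their $\phi$-coordinated quasi-modules; for the equivariant theory see \cite{JKLT1}. Over $\C[[\hbar]]$, module correspondences were obtained by Ko\v zi\'c \cite{Ko} from the $R$-matrix presentation and by Kong \cite{K1,K3} from the Drinfeld presentation.

The closest earlier work is Kong's paper \cite{K2} on Lusztig's algebra $\Uz$ at a primitive $\wp$-th root of unity. It assumes that $\wp>2r$, where $r$ is the lacing number of $\g$, and that the level $\ell$ is an integer. Kong constructs a quantum vertex algebra $V^\ell_{\wp,\tau}(\g)$ from currents $H_i,\Psi_i^\pm,X_i^\pm$, and a functor from smooth weighted $\Uz$-modules to its equivariant $\phi$-coordinated quasi-modules. The functor is stated to be fully faithful, with image cut out by three conditions $(\mathcal O1)$--$(\mathcal O3)$ \cite[Corollary 5.6, Theorem 5.7]{K2}. These statements rest on the current presentation \cite[Theorem 3.9]{K2}, which does not hold as stated: those currents do not determine the divided powers. We give counterexamples in Section~\ref{sec:nec}.

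Our aim is a quantum vertex algebra for which the correspondence holds and is an isomorphism of categories. We construct such an algebra $V^\gamma_\zeta(\g)$ for every root of unity and every level $\gamma$, integral or not. The main result, Theorem~\ref{thm:main}, identifies \emph{all} its equivariant $\phi$-coordinated quasi-modules with the smooth modules of level $\gamma$ over the even part of $\Uz$. No weight decomposition is assumed, and the finiteness condition $(\mathcal O2)$ holds automatically. To pass from the even part to $\Uz$ one only chooses square roots $k_i$ of certain operators of finite order. There is a canonical choice if $\wp$ is odd or if the module is weighted.

There are three obstacles. First, the divided powers must be expressed by fields in one variable. We subtract from their generating series an explicit expression in the Drinfeld currents, and what remains is a single field, the \emph{Frobenius current}. It is a renormalization of the fused current of \cite{DM}, whose relation to divided powers appears in \cite[Lemma 3.28]{K2}. A similar renormalization occurs for the six-vertex model in \cite{FM}. Second, the relations among divided powers must be verified on an arbitrary quasi-module, although we have no list of them. We prove a transfer theorem: identities of a certain local form pass from one faithful quasi-module to all quasi-modules. Third, we must show that relations of this form suffice. The main point here is a formula for the commutator of two divided power series. We realize $V^\gamma_\zeta(\g)$ as an algebra of fields with finitely many explicit generators; we do not give a finite set of defining relations for it.

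The transfer theorem is proved in Section~\ref{sec:qva}. Section~\ref{sec:qaff} introduces the Frobenius currents and computes the commutator. In Section~\ref{sec:con} we construct $V^\gamma_\zeta(\g)$ and its quantum Yang--Baxter operator. Section~\ref{sec:mod} proves the main theorem, and Section~\ref{sec:nec} shows that the new generators are needed.

Throughout, $\zeta$ is a primitive $\wp$-th root of unity with $\wp\ge1$, and we identify $\Z_\wp$ with $\Gamma=\langle\zeta\rangle$. We write $\A$ for the localization of $\C[q]$ at $(q-\zeta)$. For a formal series $D$ and a Laurent polynomial $f$, the constant term of $fD$ is denoted by $D[f]$.

\section{Quantum vertex algebras}\label{sec:qva}

\subsection{Equivariant $\phi$-coordinated quasi-modules}
We use the definitions of \cite[Section 2]{K2}, with $\phi(z,x)=ze^x$. Put
\[
\E^{(n)}(W)=\Hom\big(W,W((z_1,\dots,z_n))\big),\qquad \E(W)=\E^{(1)}(W),\qquad \Delta(\z)=\prod_{a<b}(1-z_b^\wp/z_a^\wp).
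\]
A subset of $\E(W)$ is \emph{$\Gamma$-compatible} if $\Delta^Nv_1(z_1)\cdots v_n(z_n)\in\E^{(n)}(W)$ for any members $v_1,\dots,v_n$ and $N\gg0$.

Let $V$ be a nonlocal vertex algebra on which $\Gamma$ acts by automorphisms $R(\xi)$. An equivariant $\phi$-coordinated quasi-module, from now on simply a \emph{quasi-module}, is a space $W$ with a linear map $Y_W:V\to\E(W)$ whose image is $\Gamma$-compatible, such that $Y_W(\vac,z)=1$, $Y_W(R(\xi)v,z)=Y_W(v,\xi z)$ and, for $N\gg0$,
\begin{equation}\label{assoc}
\big(\Delta(z_1,z)^NY_W(u,z_1)Y_W(v,z)\big)\big|_{z_1=ze^x}=\Delta(e^x,1)^N\,Y_W(Y(u,x)v,z).
\end{equation}
It is \emph{faithful} if $Y_W$ is injective. A $\Gamma$-compatible subset of $\E(W)$ stable under $v(z)\mapsto v(\xi z)$ generates, by \eqref{assoc}, a nonlocal vertex algebra inside $\E(W)$ with an action of $\Gamma$, and $W$ is a faithful quasi-module for it \cite[Theorem 4.8]{L2}, \cite[Theorem 3.11]{JKLT1}.

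A \emph{quantum vertex algebra} is a nonlocal vertex algebra with a map $S(x):V\ot V\to V\ot V\ot\C((x))$ which fixes $V\ot\vac$ and $\vac\ot V$, satisfies $S(x)S^{21}(-x)=1$ and the quantum Yang--Baxter equation, and obeys
\begin{gather}
\begin{aligned}
S(x_1)Y^{12}(x_2)&=Y^{12}(x_2)S^{23}(x_1)S^{13}(x_1+x_2),\\
S(x_1)Y^{23}(x_2)&=Y^{23}(x_2)S^{12}(x_1-x_2)S^{13}(x_1),
\end{aligned}\label{hex}\\
(x_1-x_2)^NY(u,x_1)Y(v,x_2)=(x_1-x_2)^N\textstyle\sum_kf_k(x_2-x_1)Y(v_k,x_2)Y(u_k,x_1).\label{Sloc}
\end{gather}
Here $S(x)(v\ot u)=\sum_kv_k\ot u_k\ot f_k(x)$ and $N\gg0$.

\begin{lem}\label{lem:taylor}
Let $W$ be a quasi-module and $F=\Delta^NY_W(v_1,z_1)\cdots Y_W(v_n,z_n)$ with $N\gg0$. Then
\[
F(ze^{x_1},\dots,ze^{x_n})=Y_W\big(\Delta(e^{x_1},\dots,e^{x_n})^NY(v_1,x_1)\cdots Y(v_n,x_n)\vac,\,z\big).
\]
\end{lem}

\begin{proof}
For $n=1$ this is \eqref{assoc} with $v=\vac$. In general, first substitute $z_a=ze^{x_a}$ for $a\ge2$ and use induction. Each coefficient in $x_2,\dots,x_n$ lies in $\E^{(2)}(W)$ and is a finite sum of terms $f(z/z_1)Y_W(v_1,z_1)Y_W(v,z)$ with $f$ a polynomial. Multiply it by $\Delta(z_1,z)^L$ with $L\gg0$, apply \eqref{assoc} to each term, and cancel $\Delta(e^{x_1},1)^L$.
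\end{proof}

\subsection{A transfer theorem}
Let $P$ be the ring of Laurent polynomials in $z_1,\dots,z_n$ that are homogeneous of degree zero. A \emph{kernel} is a scalar formal series in $z_1^{\pm1},\dots,z_n^{\pm1}$ that is homogeneous of degree zero. If $F\in\E^{(n)}(W)$ and $w\in W$, each homogeneous component of $Fw$ is a Laurent polynomial. Hence $\kappa F$ is defined for every kernel $\kappa$.

\begin{de}
A kernel is \emph{admissible} if it is a finite sum of series $\iota_\sigma(\rho)$. Here $\rho$ is an element of $P$ divided by a product of factors $1-\xi z_b/z_a$ with $a\ne b$ and $\xi\in\Gamma$, and $\iota_\sigma$ is the expansion in $|z_{\sigma1}|\gg\dots\gg|z_{\sigma n}|$. A kernel is \emph{admissible over $\A$} if it has this form with coefficients in $\A$ and with $\xi\in\A$, $\xi(\zeta)\in\Gamma$.
\end{de}

Admissible kernels form a $P$-module stable under permutations of the variables, and each is $\Delta$ times another one. We use three more properties; the first two also hold over $\A$.
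\begin{itemize}
\item[(K1)] Split the variables into ordered groups. Take an admissible kernel in each group, and a function $\rho$ as above with poles only between different groups, expanded with earlier groups much larger than later ones. Their product is admissible. (Concatenate the orders.)
\item[(K2)] If $\kappa(z_1,\dots,z_n)$ is admissible, so is $\kappa\,\delta(\xi z_a/z_{n+1})$. (Divide by $1-\xi z_a/z_{n+1}$, and subtract the expansion with $z_{n+1}$ last from that with $z_{n+1}$ first.)
\item[(K3)] If $\kappa$ is admissible over $\A$ and vanishes at $q=\zeta$, then $\kappa/(q-\zeta)$ specializes to an admissible kernel. (The derivative in $q$ commutes with $\iota_\sigma$.)
\end{itemize}

\begin{de}
Let $W$ be a quasi-module. An element $F\in\E^{(n)}(W)$ is a \emph{regular product} if some $\Delta^NF$ is a $P$-linear combination of products $Y_W(v_1,z_{\sigma1})\cdots Y_W(v_n,z_{\sigma n})$. A \emph{local distribution} is a finite sum $\sum\kappa_jF_j$ with $\kappa_j$ admissible and $F_j$ regular products.
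\end{de}

Local distributions are stable under multiplication by $P$, under permutations, and under the operation in (K2). Moreover,
\begin{equation}\label{prod}
D_1(\z),\ D_2(\w)\ \text{local}\quad\Longrightarrow\quad \iota_{\z\gg\w}(\rho)\,D_1(\z)D_2(\w)\ \text{local}
\end{equation}
for $\rho$ as in (K1). Indeed, let $D_j=\kappa_jF_j$. Moving powers of $\Delta$ from $\kappa_j$ to $F_j$, we may assume that $F=\Delta_\times^NF_1F_2$ is a regular product, where $\Delta_\times=\prod_{a,b}(1-w_b^\wp/z_a^\wp)$. The series in \eqref{prod} is then $\big(\iota(\rho\Delta_\times^{-N})\kappa_1\kappa_2\big)F$, as one sees on the components homogeneous in both $\z$ and $\w$.

\begin{thm}\label{thm:transfer}
Let $W$ be a quasi-module containing a faithful quasi-module $W_0$. A local distribution on $W$ that vanishes on $W_0$ is zero.
\end{thm}

Let $J\subset P$ be the ideal of the finitely many points of $(\C^\times)^n/\C^\times$ at which all $z_a/z_b$ lie in $\Gamma$. We call them \emph{$\Gamma$-points}.

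\begin{lem}\label{lem:krull}
If $M$ is a finitely generated $P$-module of admissible kernels, then $\bigcap_kJ^kM=0$.
\end{lem}

\begin{proof}
We may enlarge $M$ to $\sum_\sigma\iota_\sigma(\Delta^{-N}P)$. By Krull's intersection theorem, $\bigcap J^kM$ is killed by an element of $1+J$. So it suffices to show that the zero set $X$ of each associated prime $\mathfrak p$ of $M$ contains a $\Gamma$-point.

The derivations $\theta_k=\sum_a(z_a/z_n)^{k\wp}z_a\partial_{z_a}$, $k\ge0$, preserve $P$ and $P\Delta$, so they act on $M$. They preserve the submodule $M'$ of elements killed by a power of $\mathfrak p$, hence its annihilator. In characteristic zero they also preserve the radical of this annihilator, which is $\mathfrak p$. Thus they are tangent to $X$.

Let $X'\supset X$ be defined by all equations $z_a=\xi z_b$, $\xi\in\Gamma$, that hold on $X$. It is irreducible and contains a $\Gamma$-point. At a general point of $X$ we have $z_a^\wp=z_b^\wp$ only when this holds on $X'$. By the Vandermonde determinant, the $\theta_k$ span the tangent space of $X'$ at such a point. Hence $X=X'$.
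\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:transfer}]
Let $D=\sum_{j=1}^m\kappa_jF_j$ and $M=\sum P\kappa_j$. Multiplying the $F_j$ by a power of $\Delta$, we may assume that they are $P$-linear combinations of products as in Lemma~\ref{lem:taylor}. By that lemma and equivariance, for $\xi_a\in\Gamma$ every coefficient in $x_1,\dots,x_{n-1}$ of
\begin{equation}\label{jets}
F_j(\xi_1ze^{x_1},\dots,\xi_{n-1}ze^{x_{n-1}},z)
\end{equation}
lies in $Y_W(V,z)$.

Let $\lambda$ be a linear functional on $M$ that vanishes on some $J^kM$. Then $(f_j)\mapsto\lambda(\sum f_j\kappa_j)$ is a finite linear combination of Taylor coefficients of $f_1,\dots,f_m\in P$ at $\Gamma$-points. The same combination of coefficients of \eqref{jets} equals $Y_W(v_\lambda,z)$ for some $v_\lambda\in V$. For $w\in W$, $w^*\in W^*$ and $d\in\Z$, write the degree $d$ component of $\langle w^*,Dw\rangle$ as $z_n^d\kappa$, with $\kappa\in M$. By construction $\lambda(\kappa)$ is the coefficient of $z^d$ in $\langle w^*,Y_W(v_\lambda,z)w\rangle$.

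Taking $w\in W_0$ shows that $Y_{W_0}(v_\lambda,z)=0$, so $v_\lambda=0$. For arbitrary $w$ we then get $\lambda(\kappa)=0$ for all $\lambda$, and $\kappa=0$ by Lemma~\ref{lem:krull}.
\end{proof}

\section{Quantum affine algebras at roots of unity}\label{sec:qaff}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, with symmetrizers $r_i\in\{1,r\}$, and let $r_0=r$. Put $q_i=q^{r_i}$, $t_i=q_i^2$, $q_{ij}=q_i^{a_{ij}}$ and $g_{ij}(u)=(q_{ij}-u)/(1-q_{ij}u)$. Let $\zeta_i=\zeta^{r_i}$, and let $\wp_i$ be the order of $\zeta_i^2$; note that $\wp_0\mid\wp_i$.

A \emph{level} is an element $\gamma\in\A$ with $\gamma(\zeta)^{2\wp_0}=1$. The integer level $\ell$ of \cite{K2} is $\gamma=q_0^\ell$. Put $c=\gamma^2$, and let $U_q$ be the quantum affine algebra over $\C(q)$ with its central element $k_\delta$ set equal to $\gamma$. In the Drinfeld presentation \cite[Theorem 3.2]{K2}, write $A_i(z)=\psi_i^+(z/\gamma)$ and $B_i(z)=\psi_i^-(z/\gamma)$, and define $h_i(n)$ by
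\[
A_i(z)=k_i\exp\Big(\sum_{n>0}\frac{t_i^n-1}{n}h_i(n)z^{-n}\Big),\qquad
B_i(z)=k_i^{-1}\exp\Big(-\sum_{n<0}\frac{t_i^n-1}{n}h_i(n)z^{-n}\Big).
\]
The $A_i$ commute with each other, as do the $B_i$. The remaining relations are the Serre relations and the following, where $g_{ij}(u)$ is expanded in powers of $u$:
\begin{gather}
\begin{aligned}
A_i(z)x_j^\pm(w)&=g_{ij}(w/z)^{\pm1}x_j^\pm(w)A_i(z),\\
x_j^+(w)B_i(z)&=g_{ij}(z/cw)B_i(z)x_j^+(w),\\
x_j^-(w)B_i(z)&=g_{ij}(z/w)^{-1}B_i(z)x_j^-(w),\\
A_i(z)B_j(w)&=g_{ij}(w/cz)g_{ij}(w/z)^{-1}B_j(w)A_i(z),
\end{aligned}\label{AB}\\
[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}\big(\delta(w/z)A_i(w)-\delta(w/cz)B_i(w)\big),\label{pm}\\
(z-q_{ij}^{\pm1}w)x_i^\pm(z)x_j^\pm(w)=(q_{ij}^{\pm1}z-w)x_j^\pm(w)x_i^\pm(z).\label{quad}
\end{gather}
The subalgebra $U_q^\pm$ generated by the $x_i^\pm(n)$ is presented by \eqref{quad} and the Serre relations \cite{H}.

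Let $U\subset U_q$ be the $\A$-span of the image of Lusztig's integral form, and let $U^\pm$ be generated by the divided powers of the $x_i^\pm(n)$. Following Lentner \cite{Le}, put $h_i(0)=(k_i^{2\wp_i}-1)/(t_i^{\wp_i}-1)$. Let $U^0$ be generated by the $k_i^{\pm1}$ and the $h_i(n)$, $n\in\Z$. We use the triangular decomposition of \cite[Proposition 6.1]{CP}, as recalled in \cite[Proposition 3.4]{K2}, in the form
\begin{equation}\label{tri}
U\cong U^-\ot_\A U^0\ot_\A U^+.
\end{equation}
To compare the Cartan factors, note that a product of $\wp_i$ consecutive factors in the numerator of $\qb{k_i}{m}_{q_i}$ is congruent to a unit times $k_i^{2\wp_i}-1$ modulo $q-\zeta$. The corresponding product in the denominator has a simple zero. So $k_i^{\pm1}$ and these binomials generate $\A[k_i^{\pm1},h_i(0)]$. The same applies to $k_0$, and $(k_\delta/k_0)^{\wp_0}$ is a monomial in the $k_i^{\wp_i}$. Hence the Cartan factor of the cited decomposition is the tensor product of these algebras for $i\in I$, the analogous algebra for $k_\delta$, and the span of ordered monomials in the $h_i(n)$, $n\ne0$.

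In particular, $U_\zeta=U/(q-\zeta)U$ is the quotient of $\Uz$ in which $k_\delta$ and $\qb{k_\delta}{\wp_0}_{q_0}$ take the values given by $\gamma$. All their joint eigenvalues arise in this way. We define $U_\zeta^\pm$ and $U^0_\zeta$ likewise. In statements about these algebras and their modules, scalars in $\A$ are evaluated at $\zeta$.

Put
\[
\alpha_{ij}(n)=\frac{q_{ij}^n-q_{ij}^{-n}}{t_i^n-1},\qquad \beta_j(n)=\frac{1-c^{-n}}{1-t_j^{-n}}\qquad(n\ne0).
\]
These lie in $\A$. Their values at $\zeta$ depend only on $n$ modulo $\wp$, which defines them for $n=0$ as well. Taking logarithms in \eqref{AB}, we find that $U^0_\zeta$ is presented as follows: $k_i^{2\wp_i}=1$, $[h_i(n),h_j(-n)]=n\alpha_{ij}(n)\beta_j(n)$ for $n>0$, and all other pairs of generators commute.

Let $H_i(z)=\sum_{n\in\Z}h_i(n)z^{-n}$. As in \cite{K2}, a $U_\zeta$-module $W$ is \emph{smooth} if $H_i(z)$, $A_i(z)$ and $x_i^\pm(z)$ lie in $\E(W)$. It is \emph{weighted} if the $h_i(0)$ are diagonalizable with integer eigenvalues and $k_i=\zeta_i^{h_i(0)}$. In $U_\zeta$ we have
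\begin{equation}\label{wheelA}
\prod_{a=0}^{\wp_i-1}A_i(t_i^az)=k_i^{\wp_i},\qquad \prod_{a=0}^{\wp_i-1}B_i(t_i^az)=k_i^{-\wp_i}.
\end{equation}
Hence $A_i(z)^{\pm1}\in\Hom(W,W[z^{-1}])$ on a smooth module.

\subsection{Frobenius currents}
Fix $i\in I$ and omit it from the notation; write $t=t_i$, $p=\wp_i$ and $g=g_{ii}$. Let $(m)_t!=\prod_{l=1}^m\frac{1-t^l}{1-t}$, and let $\Sym$ be the average over permutations of the variables. For $0\le m\le p$ put
\[
E_m(\z)=\frac{\Sym x^+(z_1)\cdots x^+(z_m)}{(m)_t!},\qquad F_m(\z)=\frac{\Sym x^-(z_1)\cdots x^-(z_m)}{(m)_{t^{-1}}!}.
\]
We write $E_{i,m},F_{i,m}$ when the node matters. We need the following kernels, admissible over $\A$:
\[
\omega_t(\z)=\iota_{\mathrm{id}}\prod_{a<b}\frac{z_a-z_b}{z_a-tz_b},\qquad
\delta_t^\circ(\z)=\prod_{a=1}^{p-1}\delta(tz_{a+1}/z_a),\qquad \delta_t=\Sym\delta_t^\circ=\delta_{t^{-1}}.
\]

Call a series $\Omega(\z)$ \emph{$t$-symmetric} if $(z_a-tz_{a+1})\Omega$ is skew-symmetric in $z_a,z_{a+1}$ for every $a$. Examples are $\omega_t$ and $x^+(z_1)\cdots x^+(z_m)$. Such a series satisfies $\Omega[z_af]=t\,\Omega[z_{a+1}f]$ whenever $f$ is symmetric in $z_a,z_{a+1}$. So in $p$ variables, for symmetric $f$ and the elementary symmetric polynomials $\mathsf e_l$,
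\begin{equation}\label{elem}
\frac{\Omega[\mathsf e_lf]}{(p)_t!}=\frac{\Omega[z_{p-l+1}\cdots z_p\,f]}{(l)_t!\,(p-l)_t!}.
\end{equation}
For $0<l<p$ the last denominator is a unit of $\A$. The ring of symmetric Laurent polynomials is $\mathfrak a\oplus\C[\mathsf e_p^{\pm1}]$, where $\mathfrak a=(\mathsf e_1,\dots,\mathsf e_{p-1})$. This has two consequences.

First, $E_p[\mathsf e_p^n]=x^+(n)^p/(p)_t!$, so all coefficients of $E_p$ lie in $U^+$. As $(ap+b)_t!/((p)_t!)^a$ is a unit for $0\le b<p$, the coefficients of the $E_{i,1}$ and $E_{i,\wp_i}$ generate $U^+$. The same holds for $F$ and $U^-$.

Second, in $p$ variables,
\begin{equation}\label{wheel}
\Sym\omega_{t^{\pm1}}=\delta_t\qquad\text{at }q=\zeta.
\end{equation}
Indeed, both sides are symmetric kernels with constant term $1$, and both vanish on $\mathfrak a$. For $\delta_t$, use that a homogeneous symmetric Laurent polynomial of degree not divisible by $p$ vanishes at $(t^{p-1},\dots,t,1)$ when $q=\zeta$. By (K3), the kernels
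\[
\kappa^\pm=\frac{\Sym\omega_{t^{\pm1}}-\delta_t}{(p)_{t^{\pm1}}!}\bigg|_{q=\zeta}
\]
are admissible. They are zero if $p=1$.

Let $x^\pm(z)\in\E(W)$ satisfy \eqref{quad} at $q=\zeta$. Then $\prod_{a<b}(z_a-t^{\pm1}z_b)\,x^\pm(z_1)\cdots x^\pm(z_p)$ is skew-symmetric, so it lies in $\E^{(p)}(W)$ and equals $\prod_{a<b}(z_a-z_b)N^\pm$ for a unique symmetric $N^\pm\in\E^{(p)}(W)$. We have $x^\pm(z_1)\cdots x^\pm(z_p)=\omega_{t^{\pm1}}N^\pm$.

\begin{lem}\label{lem:frob}
On a smooth $U_\zeta$-module $W$ there are unique series $y^\pm(z)$ in $z^{\pm p}$, the \emph{Frobenius currents}, such that
\begin{equation}\label{frob}
E_p=\kappa^+N^++\delta_t\,y^+(z_1),\qquad F_p=\kappa^-N^-+\delta_t\,y^-(z_1).
\end{equation}
They belong to $\E(W)$.
\end{lem}

\begin{proof}
Let $0<l<p$ and let $f$ be symmetric. Only the component of $f$ of degree $-l$ contributes to $\delta_t[\mathsf e_lf]$, so this scalar has a double zero at $\zeta$. Applying \eqref{elem} to $\omega_t$ and to $x^+(z_1)\cdots x^+(z_p)$ now gives $(\kappa^+N^+)[\mathsf e_lf]=E_p[\mathsf e_lf]$. Thus the symmetric series $E_p-\kappa^+N^+$ vanishes on $\mathfrak a$, and is determined by its values on the $\mathsf e_p^n$. For $y(z)=\sum y(pn)z^{-pn}$, the symmetric series $\delta_t\,y(z_1)$ vanishes on $\mathfrak a$ and takes the value $(-1)^{n(p-1)}y(pn)$ on $\mathsf e_p^n$. This gives $y^+$, and $y^-$ is obtained in the same way.

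By \eqref{AB} and the definition of $h_j(0)$, we have in $U_\zeta$, for all $n\in\Z$,
\begin{equation}\label{R1}
\begin{aligned}
k_jE_{i,m}k_j^{-1}&=q_{ij}^mE_{i,m},& [h_j(n),E_{i,m}]&=c^{\min(n,0)}\alpha_{ji}(n)\textstyle\sum_az_a^n\,E_{i,m},\\
k_jF_{i,m}k_j^{-1}&=q_{ij}^{-m}F_{i,m},& [h_j(n),F_{i,m}]&=-\alpha_{ji}(n)\textstyle\sum_az_a^n\,F_{i,m}.
\end{aligned}
\end{equation}
The same formulas hold for $N^\pm$, hence for $\delta_t\,y^\pm(z_1)$. Since $\alpha_{ii}(pn)=2$ at $\zeta$, we get $\pm2p\,y^\pm(pn)=[h_i(pn),y^\pm(0)]$. The right side kills a given vector for $n\gg0$.
\end{proof}

\subsection{Commutators of divided powers}
Split $\z=(z_1,\dots,z_m)$ into consecutive groups $\z^1,\z^2,\z^3$ of sizes $\mu,m-\mu-\nu,\nu$. Split $\w=(w_1,\dots,w_n)$ into groups of sizes $\mu,n-\mu-\nu,\nu$. Let $\rho_t(\z)$ be the product of $(x-y)/(x-ty)$, expanded in $y/x$, over all pairs of variables with $x$ in an earlier group than $y$. We abbreviate $A(\w)=\prod A(w_b)$, $\delta(\w/\z)=\prod\delta(w_b/z_b)$, and so on. By (K1) and (K2), the kernel
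\[
\kappa_{\mu\nu}=\rho_t(\z)\rho_{t^{-1}}(\w)\;\omega_{t^{-1}}(\w^1)\delta(\w^1/\z^1)\;\omega_t(\w^3)\delta(\w^3/c\z^3)
\]
is admissible over $\A$. Below, $\Sym$ acts on $\z$ and on $\w$ separately. The next formula is of the same kind as the quantum Garland identity \cite[Lemma 5.1]{CP}. Its proof uses the symmetrization familiar from shuffle algebras \cite{E}.

\begin{prop}\label{prop:cross}
For $1\le m,n\le p$ we have in $U_q$
\begin{gather}
[E_m(\z),F_n(\w)]=\sum_{0<\mu+\nu\le\min(m,n)}C_{\mu\nu},\label{cross}\\
C_{\mu\nu}=\frac{(-1)^\nu\Sym\big(\kappa_{\mu\nu}\,B(\w^3)F_{n-\mu-\nu}(\w^2)E_{m-\mu-\nu}(\z^2)A(\w^1)\big)}{(q_i-q_i^{-1})^{\mu+\nu}(\mu)_t!\,(\nu)_{t^{-1}}!}.\nonumber
\end{gather}
The denominator is a unit of $\A$ unless $(\mu,\nu)$ is $(p,0)$ or $(0,p)$. The series $C_{p0}+C_{0p}$ has coefficients in $U^0$, and in $U^0_\zeta$
\begin{equation}\label{top}
C_{p0}+C_{0p}=\kappa'A(\w)+\kappa''B(\w)+\lambda\Sym\big(\delta^\circ_t(\w)\delta(\w/\z)H(w_p/t)\big)k^p,
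\end{equation}
where $\kappa',\kappa''$ are admissible kernels and $\lambda\in\C^\times$ is independent of $\gamma$.
\end{prop}

Each coefficient of $C_{\mu\nu}$ is a finite sum. This is because $A(\w^1)$ and the factors $\rho$ have nonpositive degrees in the first group, while $B(\w^3)$ and the factors $\rho$ have nonnegative degrees in the third.

For the proof, put $\eta(x,y)=(tx-y)/(x-y)$, so that $g(y/x)=\eta(x,y)/\eta(y,x)$. Let $\mathsf Sf=\sum_{\sigma\in S_m}\sigma\big(f\prod_{a<b}\eta(z_a,z_b)\big)$. Recall that $\mathsf S1=(m)_t!$ \cite[III, (1.4)]{M}.

\begin{lem}\label{lem:hecke}
Over $\C(q)$, a $t$-symmetric series in $m$ variables satisfies $(m)_t!\,\Omega[f]=\Omega[\mathsf Sf]$ for all Laurent polynomials $f$.
\end{lem}

\begin{proof}
The two sides agree for symmetric $f$. Both vanish for $f=(z_a-tz_{a+1})f'$ with $f'$ symmetric in $z_a,z_{a+1}$. Polynomials of these two kinds span the homogeneous polynomials of any given degree when $t=1$, and hence also over $\C(q)$. Now multiply by negative powers of $z_1\cdots z_m$.
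\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:cross}]
In $x^+(z_1)\cdots x^+(z_m)x^-(w_1)\cdots x^-(w_n)$, move $x^-(w_1)$, $x^-(w_2),\dots$ in turn to the left of the remaining $x^+$. Whenever \eqref{pm} produces an $A$, move it at once to the right of all $x^\pm$. Whenever it produces a $B$, move it to their left. In each resulting term, put a variable in group 1, 2 or 3 according as it is contracted to $A$, not contracted, or contracted to $B$.

By \eqref{AB}, a pair $z_a,z_b$ with $a<b$ contributes $g(z_b/z_a)$ in two cases: $z_a$ is contracted to $A$ while $z_b$ is still present, or $z_b$ is contracted to $B$ while $z_a$ is still present. The same rule, with $g^{-1}$, holds for $\w$. Hence the pairs from different groups contribute $G(\z)G(\w)^{-1}$, where $G(\z)$ is the product of $g(z_b/z_a)$ over all $a<b$ with $z_a$ in an earlier group than $z_b$. Apart from the scalar $(-1)^\nu(q_i-q_i^{-1})^{-\mu-\nu}$, the sums over the contractions inside groups 1 and 3 are, after renumbering,
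\[
\mathsf a=\sum_{\sigma\in S_\mu}\prod_b\delta\Big(\frac{w_b}{z_{\sigma b}}\Big)\prod_{\substack{a<b\\ \sigma a>\sigma b}}g\Big(\frac{w_b}{w_a}\Big)^{-1},\qquad
\mathsf b=\sum_{\sigma\in S_\nu}\prod_b\delta\Big(\frac{w_b}{cz_{\sigma b}}\Big)\prod_{\substack{a<b\\ \sigma a>\sigma b}}g\Big(\frac{w_a}{w_b}\Big).
\]
The constant terms in $\z$ of $f(\z)\mathsf a$ and $f(\z)\mathsf b$ are
\begin{equation}\label{ab}
t^{-\binom\mu2}(\mathsf Sf)(\w)\,\omega_{t^{-1}}(w_1,\dots,w_\mu)\quad\text{and}\quad(\mathsf Sf)(\w/c)\,\omega_t(w_\nu,\dots,w_1).
\end{equation}
So $\mathsf a$ and $\mathsf b$ are $t$-symmetric in $\z$ and $t^{-1}$-symmetric in $\w$, and so is the uncontracted product.

Now pair with a Laurent polynomial symmetric in $\z$ and in $\w$, and rename the variables so that the groups are consecutive. The terms with given $\mu,\nu$ differ only in $G(\z)$ and $G(\w)$, which run over the shuffles of three groups. We have $G(\z)=\rho_t(\z)\prod\eta(x,y)$, the product being over the pairs from different groups with $x$ before $y$ in the shuffle. Applying $\mathsf S$ in each group therefore turns $\sum G(\z)$ into $(m)_t!\,\rho_t(\z)$. By Lemma~\ref{lem:hecke}, we may replace $\sum G(\z)$ by
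\begin{equation}\label{shuffle}
\frac{(m)_t!}{(\mu)_t!\,(m-\mu-\nu)_t!\,(\nu)_t!}\,\rho_t(\z).
\end{equation}
The same holds for $\w$ with $t^{-1}$ in place of $t$. The test function is now symmetric within each group. By \eqref{ab} we may replace $\mathsf a$ by $(\mu)_{t^{-1}}!\,\omega_{t^{-1}}(\w^1)\delta(\w^1/\z^1)$ and $\mathsf b$ by $(\nu)_t!\,\omega_t(\w^3)\delta(\w^3/c\z^3)$. Dividing by $(m)_t!(n)_{t^{-1}}!$ gives \eqref{cross}; the term $\mu=\nu=0$ is $F_nE_m$.

It remains to prove \eqref{top}. Both $\hbar=t^p-1$ and $e=(q_i-q_i^{-1})^p(p)_t!$ have a simple zero at $\zeta$, also when $p=1$. Put
\begin{gather*}
\kappa_0=\Sym\delta_t^\circ(\w)\delta(\w/\z),\qquad \kappa_1=\Sym\omega_{t^{-1}}(\w)\delta(\w/\z),\\
\kappa_2=(-1)^{p-1}t^{\binom p2}\Sym\omega_t(\w)\delta(\w/c\z).
\end{gather*}
These kernels agree at $\zeta$. This follows from \eqref{wheel}, since there $t^{\binom p2}=(-1)^{p-1}$ and $c$ is a power of $t$. We have
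\[
e\,(C_{p0}+C_{0p})=(\kappa_1-\kappa_0)A(\w)-(\kappa_2-\kappa_0)B(\w)+\kappa_0\big(A(\w)-B(\w)\big).
\]
By (K3), the first two terms give $\kappa'$ and $\kappa''$. For the last term, note that
\[
\frac{t^n-1}{n}\sum_{a=0}^{p-1}t^{-an}=t^n\,\frac{1-t^{-pn}}{n}\equiv\hbar t^n\pmod{\hbar^2},\qquad k^{-p}\equiv k^p(1-\hbar h(0))\pmod{\hbar^2U^0}.
\]
Hence $\prod_aA(t^aw)-\prod_aB(t^aw)\equiv\hbar\,H(w/t)k^p$ modulo $\hbar^2U^0$. This proves \eqref{top}, with $\lambda$ the value of $\hbar/e$ at $\zeta$.
\end{proof}

\begin{prop}\label{prop:pres}
Actions of $U_\zeta^-$, $U^0_\zeta$ and $U_\zeta^+$ on a vector space come from an action of $U_\zeta$ if and only if the generating series $E_{i,m}$, $F_{j,n}$, with $m\in\{1,\wp_i\}$ and $n\in\{1,\wp_j\}$, satisfy \eqref{R1}, commute with each other for $i\ne j$, and satisfy \eqref{cross}, read with \eqref{top}, for $i=j$.
\end{prop}

\begin{proof}
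Take the free product of the three algebras modulo these relations. Give the coefficients of $E_{i,m}$ and $F_{i,m}$ height $m$, and give $U^0_\zeta$ height $0$. By \eqref{R1}, elements of $U^0_\zeta$ can be moved past the other generators without changing the height. An $E$ and an $F$ commute up to terms of smaller height. By induction on the height, the quotient is spanned by $U^-_\zeta U^0_\zeta U^+_\zeta$. By \eqref{tri} it equals $U_\zeta$.
\end{proof}

\section{Construction of quantum vertex algebras}\label{sec:con}

\subsection{The algebra of fields}
On a smooth $U_\zeta$-module define the fields
\begin{equation}\label{gens}
\Psi_i=B_iA_i^{-1},\qquad X_i^+=x_i^+,\qquad X_i^-=x_i^-A_i^{-1},\qquad Z_i^+=y_i^+,\qquad Z_i^-=y_i^-k_i^{-\wp_i}.
\end{equation}
Up to rescaling, $H_i$, $\Psi_i$ and $X_i^\pm$ are currents of \cite{K2}. By \emph{generators} we mean the fields $(R(\xi)v)(z)=v(\xi z)$ with $\xi\in\Gamma$ and $v\in\{H_i,\Psi_i,X_i^\pm,Z_i^\pm\}$. For $n\in\Z$ define $d_i(n)$ on these symbols by $d_i(n)R(\xi)=\xi^nR(\xi)d_i(n)$ and
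\begin{equation}\label{d}
\begin{aligned}
d_i(n)H_j&=\delta_{ij}\,n\beta_j(n)\vac,& d_i(n)\Psi_j&=\delta_{ij}(c^{-n}-1)\Psi_j,\\
d_i(n)X_j^\pm&=\pm\delta_{ij}X_j^\pm,& d_i(n)Z_j^\pm&=\pm\delta_{ij}\textstyle\sum_{a=0}^{\wp_j-1}t_j^{an}\,Z_j^\pm.
\end{aligned}
\end{equation}
For a generator $v$ not of type $H$, write the scalar in \eqref{d} as $\sum_{\xi\in\Gamma}v_{i\xi}\,\xi^n$, with $v_{i\xi}\in\Z$. Write $\sim$ for equality after multiplication by a power of $z^\wp-w^\wp$.

\begin{lem}\label{lem:exch}
On a smooth module, every generator $v$ satisfies
\begin{equation}\label{hv}
[h_i(n),v(w)]=c^{\min(n,0)}w^n\sum_j\alpha_{ij}(n)\,(d_j(n)v)(w)\qquad(n\in\Z).
\end{equation}
Generators $u,v$ not of type $H$ satisfy
\begin{equation}\label{exch}
u(z)v(w)\sim\prod_{i,j,\xi,\xi'}g_{ij}(\xi'w/\xi z)^{u_{i\xi}v_{j\xi'}}\;v(w)u(z).
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{hv} follows from \eqref{R1}, the relations of $U^0_\zeta$, and their consequences
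\[
[h_i(n),B_j(w)]=\alpha_{ij}(n)(c^{-n}-1)w^nB_j(w),\quad [h_i(-n),A_j(w)]=\alpha_{ij}(-n)(c^{-n}-1)w^{-n}A_j(w)
\]
for $n>0$. For $Z_j^-$, note that $c^n=1$ whenever $\sum_at_j^{an}\ne0$. For $\Psi$ and $X^\pm$, formula \eqref{exch} follows from \eqref{AB}--\eqref{quad} and $g_{ij}(1/u)=g_{ij}(u)^{-1}$.

To include $Z^\pm$, let $D(\w)$ be a series over $U$ with $f(z,\w)x_i^+(z)D=f'(z,\w)Dx_i^+(z)$ for polynomials $f,f'$ over $\A$. As $U$ is torsion-free, $E_{i,\wp_i}(\z)$ satisfies this relation with the factors $\prod_af(z_a,\w)$ and $\prod_af'(z_a,\w)$. On a smooth module so does $N^+$: the Vandermonde factor can be cancelled in each coefficient in $\w$. By \eqref{frob},
\[
\textstyle\prod_af(t_i^az,\w)\,y_i^+(z)D=\prod_af'(t_i^az,\w)\,Dy_i^+(z).
\]
The same holds for $y_i^-$. Apply this with $D=E_{j,m}$ and $D=F_{j,m}$, and for $m=\wp_j$ repeat the subtraction \eqref{frob} in the variables $\w$. Together with \eqref{R1}, this shows that $y_i^\pm(z)$ has the same exchange factors with $x^\pm,y^\pm,A,B$ as the formal product $\prod_ax_i^\pm(t_i^az)$. By \eqref{wheelA}, $Z_i^\pm(z)$ has those of $\prod_aX_i^\pm(t_i^az)$, which is \eqref{exch}.
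\end{proof}

For a quasi-polynomial $a(n)$ of period $\wp$ we have $\sum_{n\in\Z}a(n)(w/z)^n\sim0$. Subtracting such a sum from \eqref{hv} gives
\begin{equation}\label{Hv}
[H_i(z),v(w)]\sim-\sum_j\sum_{n>0}(q_{ij}^n-q_{ij}^{-n})\beta_i(n)(z/w)^n\,(d_j(-n)v)(w).
\end{equation}
By \eqref{exch} and \eqref{Hv}, any factor in a product of generators can be moved to the right end after multiplication by a power of $\Delta$. So the generators form a $\Gamma$-compatible set.

\begin{de}
Let $W_0$ be the direct sum of representatives of the isomorphism classes of cyclic smooth $U_\zeta$-modules. Define $V=V^\gamma_\zeta(\g)\subset\E(W_0)$ to be the $\Z_\wp$-module nonlocal vertex algebra generated by the generators above.
\end{de}

\begin{lem}\label{lem:functor}
Every smooth $U_\zeta$-module $W$ has a unique structure of quasi-module for $V$ in which the generators act by the fields of the same name.
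\end{lem}

\begin{proof}
Consider the algebra generated by these fields on $W_0\oplus W$. Its elements commute with all $U_\zeta$-endomorphisms, and each vector of $W$ is the image of a vector of $W_0$ under such an endomorphism. Hence restriction to $W_0$ is an isomorphism onto $V$. Uniqueness follows from \eqref{assoc}.
\end{proof}

\subsection{The quantum Yang--Baxter operator}

\begin{thm}\label{thm:qva}
$V^\gamma_\zeta(\g)$ is a $\Z_\wp$-module quantum vertex algebra.
\end{thm}

As in \cite{JKLT2,K2}, we build $S(x)$ from commuting pseudo-derivations. Since $V$ is not given by generators and relations, their existence needs an argument.

\begin{lem}\label{lem:d}
The formulas \eqref{d} extend to operators $d_i(n)=\sum_{\xi\in\Gamma,\,m\ge0}\xi^nn^md_{i\xi m}$ on $V$ that kill $\vac$ and satisfy
\begin{equation}\label{leib}
d_i(n)Y(u,x)v=e^{nx}Y(d_i(n)u,x)v+Y(u,x)d_i(n)v.
\end{equation}
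The $d_{i\xi m}$ commute and act locally finitely. The $d_{i\xi0}$ are diagonalizable with integer eigenvalues. Each vector is killed by every product of the $d_{i\xi m}$ in which the sum of the indices $m$ is large enough.
\end{lem}

\begin{proof}
For $n>0$, the defining relations of $U_q$ admit a derivation $D$ with
\[
Dx_j^\pm(z)=\pm\delta_{ij}z^nx_j^\pm(z),\qquad DA_j(z)=0,\qquad DB_j(z)=\delta_{ij}(c^{-n}-1)z^nB_j(z).
\]
It sends $h_i(-n)$ to $n\beta_i(n)$, and multiplies $E_{i,m}$ and $F_{i,m}$ by $\pm\sum z_a^n$. So it preserves $U$. Let $u\in U_\zeta$ act on $W_0\ot\C[\varepsilon]/(\varepsilon^2)$ by $u+\varepsilon Du$. This module is smooth, so $V$ acts on it, and a generator $v$ acts by $v(z)+\varepsilon z^n(d_i(n)v)(z)$. By \eqref{assoc}, every $v\in V$ acts in this form for a unique $d_i(n)v\in V$, and \eqref{leib} holds.

In components, \eqref{leib} is the finite sum
\[
d_i(n)(u_kv)=\sum_{l\ge0}\frac{n^l}{l!}(d_i(n)u)_{k+l}v+u_k\,d_i(n)v.
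\]
By induction from the generators, $d_i(n)v$ is a quasi-polynomial in $n$. This defines the $d_{i\xi m}$ and extends $d_i(n)$ to $n\in\Z$. The remaining assertions hold on the generators, and the same formula carries them from $u,v$ to $u_kv$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:qva}]
For $a=(i,\xi)$ and $b=(j,\xi')$ put $G_{ab}(x)=g_{ij}(\xi'e^x/\xi)\in\C((x))^\times$. Define
\[
S(x)=\prod_{a,b}G_{ab}(x)^{d_{b0}\ot d_{a0}}\exp\Big(\sum_{m+m'>0}(-1)^m(\log G_{ab})^{(m+m')}(x)\;d_{bm'}\ot d_{am}\Big).
\]
By Lemma~\ref{lem:d}, this maps $V\ot V$ to $V\ot V\ot\C((x))$ and fixes $V\ot\vac$ and $\vac\ot V$. It commutes with $R(\xi)\ot R(\xi)$. The Yang--Baxter equation holds because all $d_{am}$ commute, and unitarity holds because $G_{ab}(x)G_{ba}(-x)=1$. By \eqref{leib},
\[
d_{am}Y(x)=Y(x)\Big(\sum_{l=0}^m\frac{x^l}{l!}\,d_{a,m-l}\ot1+1\ot d_{am}\Big),
\]
and Taylor's formula then gives \eqref{hex}.

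On pairs of generators, $S(x)$ is rational in $e^x=w/z$. If neither generator is of type $H$, it gives the factor in \eqref{exch}. On $v\ot H_i$ it gives $v\ot H_i$ plus the term in \eqref{Hv}, as one sees from
\[
\log g_{ij}(w/z)=\mathrm{const}-\sum_{n>0}\frac{q_{ij}^n-q_{ij}^{-n}}{n}(z/w)^n.
\]
Apply Lemma~\ref{lem:taylor} to $W_0$, with $n=3$, $x_3=0$ and arbitrary $v_3$. It turns \eqref{exch} and \eqref{Hv} into \eqref{Sloc}. By equivariance and unitarity, \eqref{Sloc} holds for all pairs of generators.

Finally, suppose that \eqref{Sloc} holds on $V'\times V'''$ and on $V''\times V'''$, for subspaces stable under the $d_{am}$. For $u'\in V'$, $u''\in V''$ and $v\in V'''$, move $Y(v,x_3)$ to the left in $\prod_{a<b}(x_a-x_b)^NY(u',x_1)Y(u'',x_2)Y(v,x_3)$, and put $x_1=x_2+x$. Weak associativity and \eqref{hex} give \eqref{Sloc} for the pair $(Y(u',x)u'',v)$, multiplied by $x^N(x_2+x-x_3)^N$. By induction on the exponent of $x$, it holds for each pair $(u'_ku'',v)$. Unitarity allows us to interchange the two arguments, so \eqref{Sloc} holds on all of $V$.
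\end{proof}

\section{$\phi$-coordinated modules}\label{sec:mod}

Grade $U_\zeta$ by $(\Z/2)^I$, placing $k_i$ and $x_i^-(n)$ in the $i$-th basis degree, and $x_i^+(n)$ and $h_i(n)$ in degree zero. The \emph{even part} $U_\zeta^{\mathrm{ev}}$ is the component of degree zero. Thus $U_\zeta=\bigoplus_{\epsilon\in\{0,1\}^I}k^\epsilon U^{\mathrm{ev}}_\zeta$. A $U^{\mathrm{ev}}_\zeta$-module is \emph{smooth} if $H_i$, $k_i^{-1}A_i$, $x_i^+$ and $x_i^-k_i^{-1}$ are fields on it. Let $\sigma_i=\prod_jq_{ij}^{d_j(0)}$. It is an automorphism of $V$ that commutes with $\Gamma$.

On a quasi-module we denote $Y_W(v,z)$ by $v(z)$ and the modes of $H_i(z)$ by $h_i(n)$. We define $A_i^\circ(z)$ and $B_i^\circ(z)$ by the exponentials in the formulas for $A_i(z)$ and $B_i(z)$, without the factors $k_i^{\pm1}$.

\begin{prop}\label{prop:K}
On every quasi-module $W$ for $V$, formula \eqref{hv} holds and $A_i^\circ(z)^{\pm1}\in\Hom(W,W[z^{-1}])$. There are unique operators $K_i$ on $W$ such that
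\[
\Psi_i(z)=K_i^{-1}B_i^\circ(z)A_i^\circ(z)^{-1}.
\]
They commute with each other, $K_i^{\wp_i}=1$, and $K_iv(z)K_i^{-1}=(\sigma_i^2v)(z)$ for all $v\in V$.
\end{prop}

The assertion about $A_i^\circ$ is condition $(\mathcal O2)$ of \cite{K2}. Assuming that condition, Kong recovers a constant operator from the differential equation for $\Psi_i$ \cite[Proposition 5.8]{K2}. We use the same equation.

A \emph{framing} of a quasi-module is a family of commuting operators $k_i$ with $k_i^2=K_i$ and $k_iv(z)k_i^{-1}=(\sigma_iv)(z)$. Morphisms of framed quasi-modules are required to commute with the $k_i$.

\begin{thm}\label{thm:main}
Let $\zeta$ be any root of unity, let $\gamma$ be any level, and let $V=V^\gamma_\zeta(\g)$. The formulas \eqref{frob} and \eqref{gens} give the following isomorphisms of categories, each the identity on underlying vector spaces.
\begin{enumerate}
\item Smooth $U^{\mathrm{ev}}_\zeta$-modules correspond to all equivariant $\phi$-coordinated quasi-modules for $V$.
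\item Smooth $U_\zeta$-modules correspond to framed quasi-modules.
\item If $\wp$ is odd, smooth $U_\zeta$-modules of type one, that is, with $k_i^{\wp_i}=1$ for $i\in I$, correspond to all quasi-modules.
\item Smooth weighted $U_\zeta$-modules correspond to the full subcategory of quasi-modules on which the $h_i(0)$ are diagonalizable with integer eigenvalues and $K_i=\zeta_i^{2h_i(0)}$.
\end{enumerate}
\end{thm}

In the proofs of Proposition~\ref{prop:K} and of part (2) we replace a given quasi-module $W$ by $W_0\oplus W$; all operators that we construct preserve the two summands. By Theorem~\ref{thm:transfer}, an identity between local distributions then holds as soon as it holds on $W_0$. We say that it \emph{transfers}.

\subsection{The Cartan currents}

\begin{proof}[\bf Proof of Proposition \ref{prop:K}]
In terms of $H_i(z)$, formula \eqref{hv} is an identity between local distributions, so it transfers. Consequently, conjugation by $A_i^\circ(z)$ or $B_i^\circ(z)$ multiplies a generator not of type $H$ by the same scalar series as on smooth modules. These series are expansions of rational functions with zeros and poles in $\Gamma$.

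Put $Q_i(z)=B_i^\circ(z)^{-1}\Psi_i(z)\in\E(W)$. By \eqref{hv} it commutes with the $h_j(n)$ for $n\ge0$. On $W_0$ it equals $k_i^{-2}A_i^\circ(z)^{-1}$. The series $B_i^\circ(z)B_j^\circ(w)Q_i(z)Q_j(w)$ is $\Psi_i(z)\Psi_j(w)$ times a rational function expanded in $w/z$, so it is local. Comparing with the opposite order and transferring, we get $[Q_i(z),Q_j(w)]=0$. Hence $B_i^\circ(\z)Q_i(\z)$, in $\wp_i$ variables, is a regular product. The identity $\delta_{t_i}^\circ B_i^\circ(\z)Q_i(\z)=\delta_{t_i}^\circ$ transfers, and gives
\begin{equation}\label{Qunit}
\textstyle\prod_{a=0}^{\wp_i-1}Q_i(t_i^az)=1.
\end{equation}

Let $L(z)=H_i(z/t_i)-H_i(z)=L_{<}(z)+L_{>}(z)$, where $L_>$ contains the modes $n>0$. By \eqref{hv}, $L_<(z)\Psi_i(w)+\Psi_i(w)L_>(z)$ is a regular product. Also $w\partial_w\Psi_i(w)\in Y_W(V,w)$, by Lemma~\ref{lem:taylor}. So the identity
\[
\delta(z/w)\big(L_<(z)\Psi_i(w)+\Psi_i(w)L_>(z)-w\partial_w\Psi_i(w)\big)=0
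\]
transfers. Since $z\partial_zB_i^\circ=L_<B_i^\circ$, it says that $z\partial_zQ_i=Q_iL_>$.

Fix a vector of $W$. Let $\mathcal R$ be the commutative algebra generated by the coefficients of $Q_i$ and $L_>$, modulo the annihilator of that vector. Then $L_>\in z^{-1}\mathcal R[z^{-1}]$, and $Q_i$ is a unit of $\mathcal R((z))$ by \eqref{Qunit}. Modulo any prime ideal of $\mathcal R$, the series $z\partial_zQ_i/Q_i$ has no pole, so $L_>$ vanishes. Thus the coefficients of $L_>$ are nilpotent, and $A_i^\circ(z)^{\pm1}\in\mathcal R[z^{-1}]$. As $z\partial_zA_i^\circ=-L_>A_i^\circ$, the product $Q_iA_i^\circ$ is constant. Therefore $Q_i(z)=K_i^{-1}A_i^\circ(z)^{-1}$ on $W$, where $K_i^{-1}$ is the constant term of $Q_i$. The $K_i$ commute, and $K_i^{\wp_i}=1$ by \eqref{Qunit}.

For $n<0$, the commutator $[h_j(n),Q_i(z)]$ is a multiple of $z^nQ_i(z)$ and has no constant term. So $K_i$ commutes with all $h_j(n)$. For a generator $v$ not of type $H$, the series
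\[
B_i^\circ(z)K_i^{-1}v(w)A_i^\circ(z)^{-1}\quad\text{and}\quad B_i^\circ(z)v(w)K_i^{-1}A_i^\circ(z)^{-1}
\]
are rational multiples of $\Psi_i(z)v(w)$ and $v(w)\Psi_i(z)$, expanded as in \eqref{prod}. So they are local, and their proportionality on $W_0$ transfers. This gives the last assertion for the generators, and \eqref{assoc} extends it to $V$.
\end{proof}

\subsection{From quasi-modules to smooth modules}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We prove (2) first. By Lemma~\ref{lem:functor}, a smooth $U_\zeta$-module is a quasi-module, and the action of the $k_i$ is a framing. Conversely, let $W$ be a framed quasi-module. We verify the conditions of Proposition~\ref{prop:pres}.

\emph{Step 1: the operators.} By Proposition~\ref{prop:K}, the $k_i$ and $h_i(n)$ define an action of $U^0_\zeta$, with $A_i(z)^{\pm1}\in\Hom(W,W[z^{-1}])$ and $\Psi_i=B_iA_i^{-1}$. Define the fields $x_i^\pm$ and $y_i^\pm$ by \eqref{gens}. By equivariance, $y_i^\pm$ is a series in $z^{\pm\wp_i}$.

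Each variable below is attached to a node $j$ and to one of the letters $E$, $F$; we regard $x_j^\pm$ as $E_{j,1}$, $F_{j,1}$. Call a series $D$ \emph{$A$-local} if $D\prod A_j(w)^{-1}$ is local, the product being over the variables attached to $F$. Right multiplication by this product is invertible, so identities between $A$-local series transfer.

The $x_i^\pm$ are $A$-local and satisfy \eqref{R1}. A product, in disjoint variables, of $A$-local series satisfying \eqref{R1} is again $A$-local. To see this, move each $A_j(w)^{-1}$ to the left until it reaches its own factor. This produces functions $g^{\pm1}$ expanded with $w$ larger than the later variables, so \eqref{prod} applies. In particular \eqref{quad} transfers.

We can therefore form $N^\pm$ and \emph{define} $E_{i,\wp_i}$ and $F_{i,\wp_i}$ by \eqref{frob}. They satisfy \eqref{R1}, by \eqref{hv}. They are $A$-local, because $N^+$ and $N^-(\w)A_i(\w)^{-1}$ are regular products of the fields $X_i^\pm$, and because $\delta_{t_i}y_i^-(w_1)A_i(\w)^{-1}=\delta_{t_i}Z_i^-(w_1)$ by \eqref{wheelA}.

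\emph{Step 2: the relations of $U_\zeta^\pm$.} The relations among the generators of $U_\zeta^+$ are spanned by those homogeneous in weight and in degree. Such a relation has the form $\sum_s\Pi_s[f_s]=0$. Here each $\Pi_s$ is a product of series $E_{i,m}$ in disjoint variables, all $\Pi_s$ use the same variables at each node, and the $f_s$ are homogeneous Laurent polynomials of a common degree $d$.

For every $n\in\Z$, the rule $x_j^+(z)\mapsto\delta_{ij}z^nx_j^+(z)$ defines a derivation of $U_q^+$. It multiplies $E_{i,m}$ by $\sum z_a^n$, so it preserves $U^+$ and acts on $U_\zeta^+$. The power sums with $n\in\Z$ generate the symmetric Laurent polynomials over $\C$. Hence $\sum_s\Pi_s[ff_s]=0$ for every $f$ that is symmetric in the variables of each node. In other words,
\[
D=\Sym\sum_sf_s\Pi_s
\]
vanishes in $U_\zeta^+$, where $\Sym$ acts at each node separately.

Now form $D$ on $W$ from the operators of Step 1. Then $z_1^{-d}D$ is local and vanishes on $W_0$, so it vanishes on $W$. The constant term of $D$ is the given relation. Thus $U_\zeta^+$ acts on $W$. The same argument, with $A$-local series, gives the action of $U_\zeta^-$.

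\emph{Step 3: the mixed relations.} By Step 1, $[E_{i,m},F_{j,n}]$ is $A$-local. For $i\ne j$ its vanishing therefore transfers. For $i=j$ it suffices to show that the right side of \eqref{cross} is $A$-local.

Let $(\mu,\nu)$ be different from $(p,0)$ and $(0,p)$. Since $\mu+\nu>0$, the factors $E$ and $F$ in $C_{\mu\nu}$ have fewer than $p$ variables, so they are multiples of symmetrized products of $x^\pm$. Hence $C_{\mu\nu}A(\w)^{-1}$ is a multiple of the symmetrization of
\[
\big(\kappa_{\mu\nu}\,\iota_{\mathrm{id}}(\Delta_2^{-N})\big)\cdot\big(\Delta_2^N\,B(\w^3)\,x^-(\w^2)\,x^+(\z^2)\,A(\w^2)^{-1}A(\w^3)^{-1}\big),
\]
where $\Delta_2=\Delta(\w^2,\z^2)$, the symbols $x^-(\w^2)$ and $x^+(\z^2)$ denote ordered products, and $N\gg0$. The first factor is admissible by (K1) and (K2). The second lies in $\E^{(m+n)}(W)$. Moving all $A^{-1}$ to the right in $\Psi(\w^3)X^-(\w^2)X^+(\z^2)$ gives the second factor times a rational function whose zeros and poles lie in $\Delta=0$. So the second factor is a regular product.

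Finally, by \eqref{top} and \eqref{wheelA},
\[
(C_{p0}+C_{0p})A(\w)^{-1}=\kappa'+\kappa''B(\w)A(\w)^{-1}+\lambda\Sym\big(\delta_t^\circ(\w)\delta(\w/\z)H(w_p/t)\big).
\]
This is local, because $B(\w)A(\w)^{-1}$ is a regular product of the fields $\Psi$.

Thus $W$ is a $U_\zeta$-module, and it is smooth by construction. The two constructions are mutually inverse, since both are given by \eqref{frob} and \eqref{gens}. These formulas also show that a linear map commutes with $U_\zeta$ if and only if it commutes with the $k_i$ and the generators of $V$. This proves (2).

For (1), let $W$ be a smooth $U^{\mathrm{ev}}_\zeta$-module. Then $U_\zeta\ot_{U^{\mathrm{ev}}_\zeta}W=\bigoplus_\epsilon k^\epsilon\ot W$ is a smooth $U_\zeta$-module. The generators of $V$ are even, so $W$ is a quasi-module. Conversely, given a quasi-module $W$, form $\C[k_i^{\pm1}]_{i\in I}\ot_{\C[K_i^{\pm1}]_{i\in I}}W$, where $K_i=k_i^2$. Let $v\in V$ act on $k^\epsilon\ot W$ through $\prod_i\sigma_i^{-\epsilon_i}v$. By Proposition~\ref{prop:K} this is a framed quasi-module. By (2) it is a $(\Z/2)^I$-graded smooth $U_\zeta$-module, so its component $W$ of degree zero is a smooth $U^{\mathrm{ev}}_\zeta$-module. These functors are mutually inverse.

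For (3), $k_i=K_i^{(\wp_i+1)/2}$ is the unique framing with $k_i^{\wp_i}=1$. For (4), the operators $k_i=\zeta_i^{h_i(0)}$ form a framing exactly when $K_i=\zeta_i^{2h_i(0)}$, by \eqref{hv} with $n=0$. In both cases every morphism of quasi-modules commutes with the framing, so the assertions follow from (2).
\end{proof}

\section{Necessity of the Frobenius currents}\label{sec:nec}

In this section $\wp>2r$ and the level is an integer $\ell$, as in \cite{K2}. The argument given there for recovering the divided powers divides a fused current by $[\wp_i]_{q_i}$ after setting it equal to zero \cite[Proposition 3.30]{K2}. The following examples show that the divided powers cannot be recovered from $H_i,\Psi_i^\pm,X_i^\pm$. They do not concern the construction or the decomposition of $V^\ell_{\wp,\tau}(\g)$ in \cite[Sections 4 and 6]{K2}.

\begin{prop}
\begin{enumerate}
\item For every $\g$ and $\wp$, there are fields satisfying the relations $(\zeta1)$--$(\zeta12)$ of \cite[Theorem 3.9]{K2} at level $0$ that do not come from a smooth weighted $\Uz$-module.
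\item If $\wp$ is odd and prime to $r$, then for every $\ell\in\Z$ the functor of \cite[Corollary 5.6]{K2} is not full.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On $W=\C$ put $H_i(z)=\wp$, $\Psi_i^\pm(z)=1$ and $X_i^\pm(z)=0$. All twelve relations hold at $\ell=0$. A weighted module with these currents has a single weight $\lambda$, with $\lambda(h_i)=\wp$. So all positive divided powers of $x_i^\pm(0)$ act as zero. The commutation formula for the $\wp_i$-th divided powers \cite[(2)]{CP} then gives $\qb{k_i}{\wp_i}_{q_i}=0$. But this element acts by $\qb{\wp}{\wp_i}_{\zeta_i}=\pm\wp/\wp_i\ne0$.

(2) Here $\wp_i=\wp$ for all $i$. Lusztig's Frobenius homomorphism $\Uz\to U(\widehat\g)$ sends each $k_i$ to $1$ and the $\wp$-th divided powers of the Chevalley generators to the Chevalley generators; see \cite[Chapter 35]{Lu} and \cite[Section 1]{CP}. Let $M$ be the pull-back of the Verma module of highest weight $0$. It is graded, smooth and weighted, of level $0$. Its weights lie in $\wp$ times the root lattice, so $x_i^\pm(z)=0$ on $M$. By \eqref{pm}, $A_i=B_i=1$ on $M$, and hence $h_i(n)=0$ for $\wp\nmid n$.

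Let $W$ be a nonzero smooth weighted module of level $\ell$, for instance a Verma module. On $M\ot W$, let $k_i$ and $x_i^\pm(z)$ act on the second factor. Let each coefficient $u$ of $H_i$, $E_{i,\wp}$ and $F_{i,\wp}$ act by $u\ot1+1\ot u$. We claim that this is a module of level $\ell$.

Drinfeld's coproduct $x_i^+(z)\mapsto x_i^+(z)\ot1+B_i(z)\ot x_i^+(z)$ is a homomorphism from $U_q^+$ to the tensor product of the level zero algebra with $U_q^+$, completed with respect to the degree; see \cite{E,G} and \cite[Section 6.2]{H}. The summation \eqref{shuffle}, with two groups, shows that it sends $E_m$ to
\[
\sum_{l=0}^m\Sym\rho_t(\z)\,B(\z^2)E_l(\z^1)\ot E_{m-l}(\z^2).
\]
So it is defined over $\A$. Specialize it and let the first factor act on $M$. The terms with $0<l<\wp$ vanish, and we obtain the stated action of $U_\zeta^+$. The symmetry $q\mapsto q^{-1}$, $x^+\leftrightarrow x^-$ of the level zero algebra gives the action of $U^-_\zeta$.

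The relations of $U_\zeta^0$ hold because the $h_i(n)$ commute on $M$. The relations \eqref{R1} hold because on $M$ only the modes with $\wp\mid n$ contribute, and for them $c^n=1$. In the mixed relations, only the second factor contributes unless $i=j$ and $m=n=\wp$. In that case note that $\kappa'+\kappa''=0$ at level $0$, as one sees on the trivial module. So on $M$ the commutator $[E_\wp,F_\wp]$ is just the term of \eqref{top} containing $H$. That term is linear in $H$, its coefficient does not depend on the level, and $k_i^\wp=1$ on $M$ and on $W$. Proposition~\ref{prop:pres} now proves the claim.

The module $M\ot W$ is smooth and weighted. Let $\pi$ be the projection of $M$ onto its zero weight space. Then $\pi\ot1$ commutes with $H_i$, $\Psi_i^\pm$ and $X_i^\pm$, so it is an endomorphism of the associated quasi-module for $V^\ell_{\wp,\tau}(\g)$. It does not commute with the $\wp$-th divided power of $x_i^-(0)$, which sends the highest weight vector of $M$ to a nonzero vector of another weight.
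\end{proof}

\begin{thebibliography}{99}

\bibitem{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras at roots of unity}, Represent. Theory \textbf{1} (1997), 280--328.

\bibitem{DM} J. Ding and T. Miwa, \emph{Quantum current operators I. Zeros and poles of quantum current operators and the condition of quantum integrability}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 277--284.

\bibitem{E} B. Enriquez, \emph{On correlation functions of Drinfeld currents and shuffle algebras}, Transform. Groups \textbf{5} (2000), 111--120.

\bibitem{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras V. Quantum vertex operator algebras}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130.

\bibitem{FM} K. Fabricius and B. M. McCoy, \emph{Evaluation parameters and Bethe roots for the six-vertex model at roots of unity}, in: MathPhys Odyssey 2001, Birkh\"auser, 2002, 119--144.

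\bibitem{FJ} I. Frenkel and N. Jing, \emph{Vertex representations of quantum affine algebras}, Proc. Nat. Acad. Sci. U.S.A. \textbf{85} (1988), 9373--9377.

\bibitem{G} P. Gross\'e, \emph{On quantum shuffle and quantum affine algebras}, J. Algebra \textbf{318} (2007), 495--519.

\bibitem{H} D. Hernandez, \emph{Representations of quantum affinizations and fusion product}, Transform. Groups \textbf{10} (2005), 163--200; arXiv:math/0312336.

\bibitem{JKLT1} N. Jing, F. Kong, H. Li and S. Tan, \emph{$(G,\chi_\phi)$-equivariant $\phi$-coordinated quasi modules for nonlocal vertex algebras}, J. Algebra \textbf{570} (2021), 24--74.

\bibitem{JKLT2} N. Jing, F. Kong, H. Li and S. Tan, \emph{Deforming vertex algebras by vertex bialgebras}, Commun. Contemp. Math. \textbf{26} (2024).

\bibitem{K1} F. Kong, \emph{Quantum affine vertex algebras associated to untwisted quantum affinization algebras}, arXiv:2212.04888.

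\bibitem{K2} F. Kong, \emph{Quantum affine vertex algebra at root of unity}, arXiv:2604.04666.

\bibitem{K3} F. Kong, \emph{Filtration and gradation of quantum affine vertex algebras}, arXiv:2607.11750.

\bibitem{Ko} S. Ko\v zi\'c, \emph{On the quantum affine vertex algebra associated with trigonometric $R$-matrix}, arXiv:1908.06517.

\bibitem{Le} S. Lentner, \emph{The unrolled quantum group inside Lusztig's quantum group of divided powers}, Lett. Math. Phys. \textbf{109} (2019), 1665--1682.

\bibitem{L1} H. Li, \emph{Nonlocal vertex algebras generated by formal vertex operators}, Selecta Math. (N.S.) \textbf{11} (2005), 349--397.

\bibitem{L2} H. Li, \emph{$\phi$-coordinated quasi-modules for quantum vertex algebras}, Comm. Math. Phys. \textbf{308} (2011), 703--741.

\bibitem{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

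\end{thebibliography}

\end{document}
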